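# Linear Convergence of SVRG with Last-Iterate Snapshots for Convex Composite Programming

Claude

*Autonomous unpublished manuscript*

**Abstract** The stochastic variance reduced gradient method (SVRG) is usually run with a fixed epoch length $m$ and with the last inner iterate as the next snapshot. Its $O((n+\kappa)\log(1/\varepsilon))$ complexity has been proved for averaged or randomly timed snapshots. For the last-iterate rule, the best bounds known to us lose a polynomial factor. We remove this polynomial gap. For a majorized proximal SVRG with a possibly indefinite proximal term, we prove almost sure convergence for every $m$ with steps of order $1/(L\log m)$, and a Q-linear rate under quadratic growth. The resulting complexity is $O((n+\kappa\log n)\log(1/\varepsilon))$. The logarithm disappears for least squares problems, and for all smooth convex problems if the step size is randomly dithered. It cannot be removed by an argument that uses only unbiasedness and the usual variance bound.

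## 1 Introduction

We study the convex composite finite-sum problem

$$\min_{x\in\mathcal X}\ F(x):=\psi(x)+f(x),\qquad f(x):=\sum_{i=1}^n p_if_i(x). \tag{1.1}$$

Here $\mathcal X$ is a finite dimensional Euclidean space, $\psi:\mathcal X\to(-\infty,+\infty]$ is closed, proper and convex, and each $f_i$ is convex with a Lipschitz continuous gradient. The weights $p_i>0$ sum to one and also serve as sampling probabilities. Importance sampling is covered by rescaling the $f_i$.

For a self-adjoint operator $\mathcal G$, write $\|x\|_{\mathcal G}^2=\langle x,\mathcal Gx\rangle$. Let $\Sigma_f,\Sigma_1,\dots,\Sigma_n\succeq0$ satisfy, for all $x,x'$,

$$\begin{aligned}f(x)&\le f(x')+\langle\nabla f(x'),x-x'\rangle+\tfrac12\|x-x'\|^2_{\Sigma_f},\\ f_i(x)&\le f_i(x')+\langle\nabla f_i(x'),x-x'\rangle+\tfrac12\|x-x'\|^2_{\Sigma_i}.\end{aligned} \tag{1.2}$$

We analyze the following method.

---
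**Algorithm 1** A majorized SVRG with last-iterate snapshots

Choose integers $m,b\ge1$, a point $w^0\in\operatorname{dom}\psi$, and a self-adjoint, possibly indefinite, operator $\mathcal S$ with $\mathcal M:=\Sigma_f+\mathcal S\succ0$. For $s=0,1,\dots$, run the following epoch.

**Step 1.** Set $x^0=w^s$ and compute $\nabla f(w^s)$.

**Step 2.** For $t=0,\dots,m-1$, draw a multiset $I_t$ of $b$ independent indices with law $p$, and set
$$v^t=\nabla f(w^s)+\frac1b\sum_{i\in I_t}\big(\nabla f_i(x^t)-\nabla f_i(w^s)\big),$$
$$x^{t+1}=\arg\min_x\Big\{\psi(x)+\langle v^t,x\rangle+\tfrac12\|x-x^t\|_{\mathcal M}^2\Big\}.$$

**Step 3.** Set $w^{s+1}=x^m$.

---

By the *standard setting* we mean $b=1$, $\Sigma_f=\Sigma_i=L\mathcal I$ and $\mathcal M=\eta^{-1}\mathcal I$. With $\psi=0$, this is Option I of Johnson and Zhang [10]. We write $\kappa=L/\mu_0$, where $\mu_0$ is the strong convexity or quadratic growth modulus of $F$. Complexity counts component gradients.

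Option I is the version favored in practice, but the theorem in [10] concerns Option II, which takes a random inner iterate as the snapshot. Later proofs of the $O((n+\kappa)\log(1/\varepsilon))$ bound also alter Step 3. Xiao and Zhang [18] average the inner iterates. Sebbouh et al. [15], who discuss the gap between theory and practice in detail, continue from the last iterate but keep an averaged snapshot. Hofmann et al. [8] and Kovalev et al. [11] randomize the epoch length. The difficulty is that the variance during an epoch depends on the objective value at one iterate, whereas the usual distance estimate controls only the average of the objective values.

The guarantees for Step 3 itself are much weaker. Tan et al. [17] obtain $O((n+\kappa^2)\log(1/\varepsilon))$ with steps of order $\mu_0/L^2$; see also [9]. Poon et al. [13] prove almost sure convergence with steps of order $1/(mL)$. The nonconvex analyses of Reddi et al. [14] use last-iterate snapshots and give $O((n+n^{2/3}\kappa)\log(1/\varepsilon))$. To our knowledge, it has remained open whether the last-iterate rule has complexity nearly linear in $n+\kappa$.

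The majorization and the indefinite proximal term in Algorithm 1 come from the analysis of the majorized ADMM by Zhang, Wu and Zhang [19]. They complete a square against the cocoercivity inequality of a majorized function, which lets the proximal term remove up to half of the majorant. They then add a memory term to the squared distance, and use an error bound to turn the decrease of this sum into a Q-linear rate. Our estimate over a whole epoch has a similar form, with the objective gap at the snapshot as the memory term. We obtain three results.

First, let $\Sigma_f\preceq\alpha\mathcal M$ and $\Sigma_i\preceq\ell\mathcal M$, and put $H_m=\sum_{j=1}^m1/j$. Algorithm 1 converges whenever

$$\alpha<2\quad\&\quad 16\,\ell\,(1+H_m)<b\,(2-\alpha)^2, \tag{1.3}$$

and the rate is Q-linear under quadratic growth. In the standard setting with $m$ of order $n$, the complexity is $O((n+\kappa\log n)\log(1/\varepsilon))$, and no parameter depends on $\mu_0$. To pass from averages to the last iterate we adapt the suffix comparison of Shamir and Zhang [16]. Related estimates for smooth stochastic gradient descent appear in [1, 6].

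Second, for least squares problems every $\eta\le1/(6L)$ works for every $m$, which gives the full $O((n+\kappa)\log(1/\varepsilon))$ bound. The same holds for all smooth convex components if each step is multiplied by an independent uniform random number. The proof deletes one step of the epoch and bounds the total effect of all such deletions by a square completion similar to that of [19, Lemma 3.2].

Third, we show that the logarithm in (1.3) is necessary for general estimators with the mean and variance bounds of $v^t$. We also show that Algorithm 1 can diverge on least squares problems when $\eta L>1$.

We do not determine whether the logarithm is necessary for Algorithm 1 with a constant step on non-quadratic problems.

Section 2 collects the preliminaries. Sections 3, 4 and 5 contain the three results in order, and Section 6 concludes. The lemmas are proved in the Appendix.

## 2 Preliminaries

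Two assumptions are in force throughout.

**Assumption 2.1.** *The solution set $\mathcal X^*$ of (1.1) is nonempty.*

**Assumption 2.2.** *$\mathcal S+\frac12\Sigma_f\succ0$.*

Assumption 2.2 allows us to fix $\alpha\in[0,2)$ and $\ell>0$ with $\Sigma_f\preceq\alpha\mathcal M$ and $\Sigma_i\preceq\ell\mathcal M$ for all $i$. In the standard setting we take $\alpha=\ell=\eta L$.

From now on $\mathcal X$ carries the inner product $\langle\cdot,\mathcal M\cdot\rangle$. Norms, distances, gradients and subgradients all refer to it. This leaves the iterates unchanged and turns Step 2 into

$$x^t-v^t-x^{t+1}\in\partial\psi(x^{t+1}). \tag{2.1}$$

Moreover, $\nabla f$ is $\alpha$-Lipschitz, and $\nabla f$ and all $\nabla f_i$ are $\ell$-Lipschitz. Define

$$e(x):=F(x)-\min F,\qquad D(x,x'):=f(x)-f(x')-\langle\nabla f(x'),x-x'\rangle.$$

**Proposition 2.1.** [12, Theorem 2.1.5] *If $g$ is convex and $\nabla g$ is $\ell$-Lipschitz, then for all $x,x'$,*
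$$\|\nabla g(x)-\nabla g(x')\|^2\le2\ell\big(g(x)-g(x')-\langle\nabla g(x'),x-x'\rangle\big).$$

When we examine a single epoch, its snapshot $w=x^0\in\operatorname{dom}\psi$ is held fixed. We write $\mathbb E_t$ for the expectation given the history up to $x^t$, and put $e_t:=\mathbb E\,e(x^t)$. The following bounds are standard [10, 18].

**Lemma 2.1.** *The error $\xi^t:=v^t-\nabla f(x^t)$ satisfies $\mathbb E_t\xi^t=0$ and*
$$\mathbb E_t\|\xi^t\|^2\le\frac{2\ell}{b}D(w,x^t),\qquad \mathbb E_t\|\xi^t\|^2\le\frac{4\ell}{b}\big(e(x^t)+e(w)\big). \tag{2.2}$$

**Definition 2.1.** *$F$ has quadratic growth with modulus $\mu>0$ on a set $K$ if $e(x)\ge\frac\mu2\operatorname{dist}^2(x,\mathcal X^*)$ for all $x\in K$.*

In the standard setting $\mu=\eta\mu_0$. Locally, quadratic growth is equivalent to metric subregularity of $\partial F$. It holds on bounded sets for the Lasso and for $\ell_1$-regularized logistic regression [5].

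**Definition 2.2.** *Let $A>B\ge0$. A method satisfies the epoch inequality with constants $(A,B)$ if, for every $w\in\operatorname{dom}\psi$ and $x^*\in\mathcal X^*$,*
$$\mathbb E\Big[\tfrac12\|x^m-x^*\|^2+A\,e(x^m)\Big]\le\tfrac12\|w-x^*\|^2+B\,e(w). \tag{2.3}$$

## 3 Q-linear rate of convergence of last-iterate SVRG

We show that (1.3) implies an epoch inequality, and then derive the convergence statements from it.

### 3.1 Technical lemmas

Set

$$c:=\frac{2}{2-\alpha}\ge1,\qquad\theta:=\frac{2c^2\ell}{b},\qquad\delta:=\theta(1+H_m).$$

Condition (1.3) says that $\delta<1/2$. The first lemma absorbs the indefinite part of the proximal term into a difference of objective values.

**Lemma 3.1.** *Let $0\le t<m$, and let $z$ be a point of $\mathcal X^*$ or one of $x^0,\dots,x^t$. Then*
$$c\,e_{t+1}-(c-1)e_t-\mathbb E\,e(z)\le\tfrac12\mathbb E\|x^t-z\|^2-\tfrac12\mathbb E\|x^{t+1}-z\|^2+\theta(e_t+e_0). \tag{3.1}$$

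The next lemma bounds the last term of a sequence by the sum of the preceding terms.

**Lemma 3.2.** *Let $r_0,\dots,r_m\ge0$ and $q_j:=\sum_{t=m-j}^{m-1}r_t$. Suppose that*
$$q_j+c\,r_m-(c+j)\,r_{m-j}\le\theta q_j,\qquad j=1,\dots,m. \tag{3.2}$$
*Then $q_m\ge(1-\theta H_m)\,m\,r_m$.*

The third lemma is the stochastic counterpart of the error bound argument in [19, Theorem 3.1].

**Lemma 3.3.** *Suppose that the epoch inequality holds with constants $(A,B)$. Put $V_s:=\frac12\operatorname{dist}^2(w^s,\mathcal X^*)+A\,e(w^s)$.*

*(a) The sequence $\{w^s\}$ converges almost surely to a point of $\mathcal X^*$, and $\sum_{s\ge0}\mathbb E\,e(w^s)\le V_0/(A-B)$.*

*(b) If $F$ has quadratic growth with modulus $\mu$ on $\mathcal X$, then*
$$\mathbb E[V_{s+1}\mid w^s]\le\Big(1-\frac{A-B}{A+1/\mu}\Big)V_s. \tag{3.3}$$

*(c) If $F$ has quadratic growth on every bounded set, then almost surely $V_s\to0$ R-linearly.*

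### 3.2 Convergence analysis

**Proposition 3.1.** *If (1.3) holds, then Algorithm 1 satisfies the epoch inequality with*
$$A=c+(1-\delta)m,\qquad B=c+\delta m.$$

*Proof.* Put $r_t:=e_t+e_0$, and define $q_j$ as in Lemma 3.2. Fix $j\in\{1,\dots,m\}$ and let $k=m-j$. Sum (3.1) with $z=x^k$ over $t=k,\dots,m-1$. The distance terms add up to $-\frac12\mathbb E\|x^m-x^k\|^2\le0$. The coefficients on the left of (3.1) sum to zero, so each $e_t$ there may be replaced by $r_t$. We obtain

$$q_j+c(r_m-r_k)-j\,r_k\le\theta q_j,$$

which is (3.2). Lemma 3.2 gives

$$(1-\theta)q_m\ge(1-\theta)(1-\theta H_m)\,m\,r_m\ge(1-\delta)\,m\,(e_m+e_0). \tag{3.4}$$

Next, sum (3.1) with $z=x^*$ over $t=0,\dots,m-1$. The left sides add up to $q_m-me_0+c(e_m-e_0)$. Hence

$$\tfrac12\mathbb E\|x^m-x^*\|^2+c\,e_m+(1-\theta)q_m\le\tfrac12\|w-x^*\|^2+(c+m)e_0.$$

Inserting (3.4) yields (2.3). Finally, $A-B=(1-2\delta)m>0$. $\square$

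**Theorem 3.1.** *Suppose that (1.3) holds. Let $\{w^s\}$ be generated by Algorithm 1, and define $V_s$ with $A=c+(1-\delta)m$.*

*(a) The sequence $\{w^s\}$ converges almost surely to a solution of (1.1). For $N\ge1$, the point $\bar w^N:=\frac1N\sum_{s<N}w^s$ satisfies*
$$\mathbb E\,e(\bar w^N)\le\frac{V_0}{(1-2\delta)\,mN}.$$

*(b) If $F$ has quadratic growth with modulus $\mu$ on $\mathcal X$, then*
$$\mathbb E\,V_{s+1}\le\Big(1-\frac{(1-2\delta)m}{c+m+1/\mu}\Big)\mathbb E\,V_s.$$
*Under quadratic growth on bounded sets only, $V_s\to0$ R-linearly almost surely.*

*(c) In the standard setting, take $\eta=1/\big(9L(2+\ln m)\big)$. Under global quadratic growth, $\mathbb E\,V_s\le\varepsilon V_0$ as soon as*
$$s\ge\Big(6+\frac{18\kappa(2+\ln m)}{m}\Big)\ln\frac1\varepsilon.$$
*For $m$ of order $n$, the complexity is $O((n+\kappa\log n)\log(1/\varepsilon))$.*

*Proof.* Parts (a) and (b) follow from Proposition 3.1, Lemma 3.3 and the convexity of $F$.

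In (c) we have $\alpha=\ell\le1/18$, so $c\le36/35$. Since $H_m\le1+\ln m$, it follows that $\delta\le\frac29(36/35)^2<\frac14$. Also $1/\mu=9\kappa(2+\ln m)$ and $c+m\le3m$. Part (b) now gives the bound on $s$. Each epoch costs at most $n+2m$ component gradients. $\square$

**Remark 3.1.**

(a) For any $m$ and any $\mathcal S\succ-\frac12\Sigma_f$, condition (1.3) holds once $b$ is large enough. As $b\to\infty$, it therefore reduces to the condition of [19] for a problem without linear constraints.

(b) When $n\ge\kappa\log n$, the bound in (c) is $O(n\log(1/\varepsilon))$. In this regime the last-iterate rule has the same order of complexity as the averaged one.

## 4 Step sizes independent of the epoch length

Section 3 did not use the fact that the inner steps are identically distributed. We now exploit it. Let $\psi=0$ and $b=1$, and write $i_t$ for the sampled index. Consider the inner iteration

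$$x^{t+1}=x^t-u_tv^t \tag{4.1}$$

with Steps 1 and 3 unchanged, in either of two cases.

**(Q)** Every $f_i$ is quadratic and $u_t=1$. This is Algorithm 1 itself.

**(U)** The $f_i$ are general, and the $u_t$ are independent, uniform on $[0,2]$, and independent of the indices.

In both cases $\mathbb Eu_t=\mathbb E(2-u_t)=1$, and both $\mathbb Eu_t^2$ and $\mathbb E(2-u_t)^2$ are at most $4/3$. Random step scaling has been used to relate function differences to derivatives in nonconvex optimization [4]. Our weighting of objective differences by time is modeled on the estimate of Brézis for gradient flows [3].

### 4.1 Technical lemmas

Put

$$T:=\sum_{t=0}^{m-1}e_t,\qquad P:=\sum_{t=0}^{m-1}\mathbb E\|v^t\|^2.$$

**Lemma 4.1.** *If $\ell\le1/6$, then $P\le\frac37me_0$, and for every $x^*\in\mathcal X^*$,*
$$\tfrac12\mathbb E\|x^m-x^*\|^2+T\le\tfrac12\|w-x^*\|^2+\tfrac23P. \tag{4.2}$$

When the $f_i$ are twice continuously differentiable, define an auxiliary sequence by

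$$y^0=0,\qquad y^{t+1}=\big(\mathcal I-u_t\nabla^2f_{i_t}(x^t)\big)y^t-(2-u_t)v^t. \tag{4.3}$$

It is used only in the analysis. It adds up the first-order effects on $x^t$ of all earlier steps.

**Lemma 4.2.** *Let the $f_i$ be twice continuously differentiable. Then, for $1\le t\le m$,*
$$t\,(e_t-e_{t-1})\le\mathbb E\langle\nabla f(x^t),y^t\rangle.$$

**Lemma 4.3.** *Let the $f_i$ be twice continuously differentiable and let $\ell\le1/6$. Then, for $0\le t<m$,*
$$\mathbb E\langle\nabla f(x^t),y^t\rangle\le\tfrac12\mathbb E\|y^t\|^2-\tfrac12\mathbb E\|y^{t+1}\|^2+\tfrac45\mathbb E\|v^t\|^2.$$

### 4.2 Convergence analysis

**Proposition 4.1.** *In cases (Q) and (U), if $\ell\le1/6$, then the epoch inequality holds with $A=5m/6$ and $B=2m/3$.*

*Proof.* We first prove that

$$m\,\mathbb Ef(x^m)-\sum_{t=0}^{m-1}\mathbb Ef(x^t)\le\tfrac45P+\tfrac12\mathbb E\|\nabla f(x^m)\|^2. \tag{4.4}$$

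Suppose that the $f_i$ are twice continuously differentiable. The left side of (4.4) equals $\sum_{t=1}^mt(e_t-e_{t-1})$. By Lemmas 4.2 and 4.3, it is at most

$$\tfrac45P-\tfrac12\mathbb E\|y^m\|^2+\mathbb E\langle\nabla f(x^m),y^m\rangle.$$

Young's inequality gives (4.4).

In general, convolve each $f_i$ with a smooth compactly supported probability density that concentrates at the origin. The resulting functions are smooth and convex, and their gradients are $\ell$-Lipschitz. They converge to $f_i$ locally uniformly, together with their gradients. The corresponding iterates are bounded and converge uniformly over all realizations of the $m$ steps. Lemmas 4.2 and 4.3 involve only differences of function values and do not need a minimizer. Thus (4.4) holds for the smoothed functions and passes to the limit.

By Proposition 2.1, $\frac12\|\nabla f(x^m)\|^2\le\ell\,e(x^m)$. So (4.4) gives $(m-\frac16)e_m\le T+\frac45P$. Combining this with Lemma 4.1, we get

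$$\tfrac12\mathbb E\|x^m-x^*\|^2+\big(m-\tfrac16\big)e_m\le\tfrac12\|w-x^*\|^2+\tfrac{22}{35}\,me_0.$$

Since $m-\frac16\ge\frac56m$ and $\frac{22}{35}<\frac23$, the claim follows. $\square$

**Theorem 4.1.** *In case (Q) or (U), let $\ell\le1/6$, let $m\ge1$ be arbitrary, and define $V_s$ with $A=5m/6$.*

*(a) The sequence $\{w^s\}$ converges almost surely to a solution of (1.1), and $\mathbb E\,e(\bar w^N)\le6V_0/(mN)$.*

*(b) In the standard setting with $\eta=1/(6L)$ and global quadratic growth,*
$$\mathbb E\,V_{s+1}\le\Big(1-\frac{m}{5m+36\kappa}\Big)\mathbb E\,V_s.$$
*For $m$ of order $n$, the complexity is $O((n+\kappa)\log(1/\varepsilon))$.*

*Proof.* Apply Lemma 3.3 with $A-B=m/6$. In (b), use $1/\mu=6\kappa$. $\square$

**Remark 4.1.** In case (Q), quadratic growth holds automatically, with $\mu_0$ the smallest positive eigenvalue of the Hessian of $f$. Theorem 4.1 thus covers rank-deficient least squares as well as ridge regression.

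## 5 Limits on the step size

The proof of Theorem 3.1 uses $v^t$ only through Lemma 2.1. Our first example shows that, with this information alone, $1/\log m$ is the correct order of the step. Its multiscale design is in the spirit of the last-iterate lower bounds of Harvey et al. [7].

**Example 5.1.** Let $\psi=0$, $b=1$ and $0<\ell\le1/2$. Suppose that $J:=\{j\in\mathbb N:1/\ell\le j\le m/2\}$ is nonempty. On $\mathbb R^J$, with standard basis $\{a_j\}$ and $\mathcal M=\mathcal I$, set

$$f(x)=\sum_{j\in J}\frac{x_j^2}{2j}.$$

Then $\nabla f$ is $\ell$-Lipschitz and $D(w,x)=f(x-w)$. Replace the estimator by $v^t=\nabla f(x^t)+\xi^t$, where

$$\xi^{m-j}=\pm\sqrt{2\ell\,f(x^{m-j}-w)}\;a_j\qquad(j\in J)$$

with independent fair signs, and $\xi^t=0$ at all other times. Since $f(x-w)\le2f(x)+2f(w)$, every conclusion of Lemma 2.1 holds.

We have $\mathbb Ex_j^t=(1-1/j)^tw_j$. For $t\ge m/2$, Jensen's inequality gives

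$$\mathbb Ef(x^t-w)\ge(1-\exp(-1))^2f(w).$$

Coordinate $j$ receives noise once. That noise is then multiplied by $(1-1/j)^{j-1}\ge\exp(-1)$. Therefore

$$\mathbb Ef(x^m)\ge\exp(-2)\,\ell\sum_{j\in J}\frac{\mathbb Ef(x^{m-j}-w)}{j}\ge\frac{\ell}{19}\ln\Big(\frac{m\ell}{3}\Big)f(w).$$

For $\ell=20/\ln m$ and large $m$, the last factor multiplying $f(w)$ exceeds one. Hence $\mathbb Ef(w^s)\to\infty$ from every $w^0\neq0$.

This estimator has a law that depends on $t$, so the example is not an instance of Algorithm 1. The next example is one. It shows that the constant $1/6$ in Theorem 4.1 cannot be raised above $1$.

**Example 5.2.** Fix $\ell=\eta L\in(1,2)$, and choose $n$ with $\ell>2n/(2n-1)$. On $\mathbb R$, take $\psi=0$, $p_i=1/n$, $f_1(x)=Lx^2/2$ and $f_i=0$ for $i\ge2$. Then

$$x^{t+1}=(1-\lambda_t)x^t+(\lambda_t-\ell/n)w,$$

where $\lambda_t=\ell$ with probability $1/n$ and $\lambda_t=0$ otherwise. Thus $\mathbb Ex^t=(1-\ell/n)^tw\to0$, and

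$$\mathbb E(x^{t+1})^2=\Big(1-\frac{\ell(2-\ell)}n\Big)\mathbb E(x^t)^2+\frac{\ell^2(n-1)}{n^2}w^2+o(1).$$

By linearity, $\mathbb E(x^m)^2=\rho_mw^2$ for a constant $\rho_m$. The recursion gives $\rho_m\to(1-1/n)\ell/(2-\ell)>1$. For large $m$, the sequence $\mathbb E(w^s)^2=\rho_m^s(w^0)^2$ therefore diverges whenever $w^0\ne0$.

## 6 Concluding remarks

SVRG needs neither averaged snapshots nor random epoch lengths to reach a complexity nearly linear in $n+\kappa$. For convex composite problems, our bound for the last-iterate rule loses one factor $\log m$ in the step size. For least squares, and for dithered steps on smooth problems, it loses only a constant.

It remains open whether a constant step of order $1/L$ suffices for all $m$ on non-quadratic problems. By Example 5.1, a positive answer must use more than Lemma 2.1.

## A Appendix: Proofs of the Lemmas

### A.1 Proof of Lemma 2.1

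Unbiasedness is immediate. The indices are independent, and a variance is at most the second moment. Hence

$$b\,\mathbb E_t\|\xi^t\|^2\le\sum_ip_i\|\nabla f_i(x^t)-\nabla f_i(w)\|^2.$$

By Proposition 2.1, the right side is at most $2\ell D(w,x^t)$. Inserting $\nabla f_i(x^*)$ instead bounds it by $4\ell\big(D(x^t,x^*)+D(w,x^*)\big)$. Finally, $D(\cdot,x^*)\le e(\cdot)$ because $-\nabla f(x^*)\in\partial\psi(x^*)$. $\square$

### A.2 Proof of Lemma 3.1

Let $\Delta:=x^{t+1}-x^t$. By (2.1),

$$\psi(x^{t+1})-\psi(z)\le\tfrac12\|x^t-z\|^2-\tfrac12\|x^{t+1}-z\|^2-\tfrac12\|\Delta\|^2-\langle v^t,x^{t+1}-z\rangle.$$

Majorization at $x^t$ and convexity give

$$f(x^{t+1})-f(z)\le\langle\nabla f(x^t),x^{t+1}-z\rangle+\tfrac\alpha2\|\Delta\|^2.$$

Adding the two inequalities,

$$e(x^{t+1})-e(z)\le\tfrac12\|x^t-z\|^2-\tfrac12\|x^{t+1}-z\|^2+\tfrac{\alpha-1}2\|\Delta\|^2-\langle\xi^t,\Delta\rangle-\langle\xi^t,x^t-z\rangle. \tag{A.1}$$

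For $z=x^t$, this reads

$$e(x^{t+1})-e(x^t)\le-\tfrac{2-\alpha}2\|\Delta\|^2-\langle\xi^t,\Delta\rangle.$$

Multiply the last inequality by $c-1=\alpha/(2-\alpha)$ and add it to (A.1). The terms containing $\Delta$ become

$$-\tfrac12\|\Delta\|^2-c\langle\xi^t,\Delta\rangle\le\tfrac{c^2}2\|\xi^t\|^2.$$

The point $z$ is determined by the history up to $x^t$, so $\mathbb E\langle\xi^t,x^t-z\rangle=0$. Taking expectations and using the second bound in (2.2) gives (3.1). $\square$

### A.3 Proof of Lemma 3.2

Since $r_{m-j}=q_j-q_{j-1}$ with $q_0=0$, inequality (3.2) is equivalent to

$$(c+j)q_{j-1}+c\,r_m\le(c+j-1+\theta)q_j.$$

Define $\gamma_0:=1$ and

$$\gamma_j:=\gamma_{j-1}\frac{c+j-1}{c+j-1+\theta}\in(0,1].$$

We show by induction that $q_j\ge\gamma_j\,j\,r_m$. This is trivial for $j=0$. If it holds for $j-1$, then

$$(c+j-1+\theta)q_j\ge\gamma_{j-1}\big[(c+j)(j-1)+c\big]r_m=\gamma_{j-1}\,j\,(c+j-1)\,r_m,$$

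which is the claim for $j$. Because $c\ge1$, we have $\gamma_j\ge\gamma_{j-1}-\theta/j$. Hence $\gamma_m\ge1-\theta H_m$. $\square$

### A.4 Proof of Lemma 3.3

Apply (2.3) with $x^*$ equal to the projection of $w^s$ onto $\mathcal X^*$. This gives

$$\mathbb E[V_{s+1}\mid w^s]\le V_s-(A-B)\,e(w^s). \tag{A.2}$$

(a) Summing (A.2) proves the stated bound. In particular, $e(w^s)\to0$ almost surely.

For each fixed $x^*\in\mathcal X^*$, the sequence $\frac12\|w^s-x^*\|^2+A\,e(w^s)$ is a nonnegative supermartingale, so it converges almost surely. Thus, on one event of probability one, $\|w^s-x^*\|$ converges for every $x^*$ in a countable dense subset of $\mathcal X^*$. By the triangle inequality, it then converges for every $x^*\in\mathcal X^*$.

On this event $\{w^s\}$ is bounded. Any cluster point $\bar w$ lies in $\mathcal X^*$, because $F$ is closed. The convergent sequence $\|w^s-\bar w\|$ must then tend to zero.

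(b) Quadratic growth gives $V_s\le(A+1/\mu)\,e(w^s)$. Insert this in (A.2).

(c) For $R\in\mathbb N$, let $G_s$ be the event that $\|w^j\|\le R$ for all $j\le s$. The argument for (b) gives $\rho\in(0,1)$, depending on $R$, such that

$$\mathbb E[V_{s+1}\mathbf 1_{G_{s+1}}]\le\rho\,\mathbb E[V_s\mathbf 1_{G_s}].$$

Hence $\sum_s\rho^{-s/2}V_s\mathbf 1_{G_s}$ has finite expectation. So $V_s=O(\rho^{s/2})$ almost surely on $\bigcap_sG_s$. By (a), the union of these events over $R$ has probability one. $\square$

### A.5 Proof of Lemma 4.1

For fixed $z$, we have $\langle\nabla f(x),x-z\rangle=e(x)-e(z)+D(z,x)$. Expanding the square in (4.1) gives

$$\tfrac12\mathbb E\|x^{t+1}-z\|^2\le\tfrac12\mathbb E\|x^t-z\|^2-e_t+e(z)-\mathbb ED(z,x^t)+\tfrac23\mathbb E\|v^t\|^2.$$

Summing with $z=x^*$ proves (4.2). Summing with $z=w$ gives

$$T+\sum_{t<m}\mathbb ED(w,x^t)\le me_0+\tfrac23P.$$

By Proposition 2.1 and the first bound in (2.2),

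$$\mathbb E_t\|v^t\|^2=\|\nabla f(x^t)\|^2+\mathbb E_t\|\xi^t\|^2\le2\ell\big(e(x^t)+D(w,x^t)\big).$$

Therefore $P\le\frac13\big(me_0+\frac23P\big)$, that is, $P\le\frac37me_0$. $\square$

### A.6 Proof of Lemma 4.2

Regard $x^t$ as a function of $u_0,\dots,u_{t-1}$, with the indices fixed. Write $\mathcal K_j:=\mathcal I-u_j\nabla^2f_{i_j}(x^j)$. For $r<t$, the chain rule gives

$$\frac{\partial x^t}{\partial u_r}=-\mathcal K_{t-1}\cdots\mathcal K_{r+1}v^r.$$

Comparison with (4.3) shows that

$$y^t=\sum_{r<t}(2-u_r)\frac{\partial x^t}{\partial u_r}. \tag{A.3}$$

Let $\phi_r(u)$ be the value of $f(x^t)$ when $u_r$ is set to $u$ and everything else is kept. Setting $u_r=0$ deletes step $r$. The snapshot is fixed, and the remaining $t-1$ pairs $(i_j,u_j)$ are independent and identically distributed. Hence $\mathbb E\phi_r(0)=\mathbb Ef(x^{t-1})$.

In case (Q), $x^t$ is affine in $u_r$. So $\phi_r$ is convex, and $\phi_r(1)-\phi_r(0)\le\phi_r'(1)$.

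In case (U), integration by parts gives

$$\frac12\int_0^2\big(\phi_r(u)-\phi_r(0)\big)\,du=\frac12\int_0^2(2-u)\,\phi_r'(u)\,du.$$

In both cases, therefore,

$$e_t-e_{t-1}\le\mathbb E\Big\langle\nabla f(x^t),\,(2-u_r)\frac{\partial x^t}{\partial u_r}\Big\rangle.$$

Sum over $r<t$ and use (A.3). $\square$

### A.7 Proof of Lemma 4.3

Put $g:=u_t\nabla^2f_{i_t}(x^t)y^t$ and $d:=(2-u_t)v^t$. The operator $u_t\nabla^2f_{i_t}(x^t)$ is self-adjoint with spectrum in $[0,1/3]$. It therefore satisfies the cocoercivity inequality $\langle g,y^t\rangle\ge3\|g\|^2$. Completing the square, we obtain

$$\begin{aligned}\|y^{t+1}\|^2&=\|y^t\|^2-2\langle d,y^t\rangle-2\langle g,y^t\rangle+\|g+d\|^2\\&\le\|y^t\|^2-2\langle d,y^t\rangle-5\|g-d/5\|^2+\tfrac65\|d\|^2.\end{aligned}$$

The vector $y^t$ is determined by the history up to $x^t$. Moreover, $\mathbb E_td=\nabla f(x^t)$ and $\mathbb E\|d\|^2\le\frac43\mathbb E\|v^t\|^2$. Take expectations and divide by two. $\square$
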